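\documentclass[12pt, oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{setspace}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Max}{\mathcal{M}ax}
\newcommand{\Min}{\mathcal{M}in}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\LS}{LS_{n\to+\infty}\,}

\title[The Maximum Theorem for Incomplete Preferences]{A Short Proof of the Maximum Theorem for Incomplete Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing

\begin{abstract}
Gorno and Rivello proved that limits of maximal elements of incomplete preferences are maximal whenever limits of maximal domains of comparability are maximal domains. We derive their theorem from the definitions in three short paragraphs, by writing down the relevant limit domain explicitly. We also give a direct proof of their converse, which shows that its assumption of connected indifference classes is superfluous. An auxiliary assertion accompanying that converse, that the limit feasible set is order dense, is false and is not needed.\vspace{10pt}\\
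\noindent \textit{Keywords:} maximum theorem, incomplete preferences, maximal domains, Hausdorff convergence.\vspace{10pt}\\
\noindent \textit{JEL classifications:} C61, C62.
\end{abstract}

\maketitle

\section{Introduction}

Many equilibrium arguments need a limit of optimal choices to be optimal in the limit problem. When utility and compact feasible sets vary continuously with a parameter, the Maximum Theorem of \citet{Berge1963} guarantees this. Without completeness the property can fail, even if the preference is fixed and only two alternatives are feasible.

\begin{example}
\label{ex:two}
Give $\mathbb{R}^2$ the vector order and let $K_n=\{(0,0),(1,-1/n)\}$. The two points are incomparable, so $(0,0)$ is maximal in every $K_n$. It is not maximal in the limit set $K=\{(0,0),(1,0)\}$.
\end{example}

In this example, $\{(0,0)\}$ is a maximal set of mutually comparable alternatives at each stage, but it can be enlarged in the limit. The main theorem of \citet{GR2021}, their Theorem~2, says that ruling out this phenomenon is enough to preserve optimality.\footnote{All references to numbered statements of that paper concern the arXiv version dated November 2021. The journal version \citep{GR2023} is numbered differently, and we have not compared the two.} Their Theorem~3 gives a converse under further assumptions.

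The original proof of the main theorem rests on the compactness of a space of compact sets, three lemmas on Hausdorff convergence, and a structure theorem of \citet{Gorno2018}. The converse takes three more lemmas and a characterization of connected maximal domains from a companion paper. We prove both results without this apparatus, using only Zorn's lemma and elementary facts about compact metric spaces. For the main theorem, we define the limit domain by a formula and check convergence at a single farthest point. For the converse, we compare two alternatives, one on each side of a cut.

Section~\ref{section:prelims} fixes notation. Section~\ref{section:MT} presents the main theorem and Section~\ref{section:char} its converse. Section~\ref{section:literature} identifies what we borrow from earlier work, and Section~\ref{section:discussion} concludes. The proofs are in Appendix~\ref{section:proofs}.

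\section{Preliminaries}
\label{section:prelims}

Alternatives form a metric space $(X,d)$. A \textit{preference} $\succsim$ is a reflexive and transitive relation on $X$, with strict part $\succ$ and indifference $\sim$. Alternatives $x$ and $y$ are \textit{comparable} if $x\succsim y$ or $y\succsim x$. A \textit{domain} is a set of pairwise comparable alternatives, and $\Dom(\succsim,K)$ consists of the domains that are maximal under inclusion among those contained in $K$.

We write $\Max(\succsim,K)$ for the set of $x\in K$ such that no $y\in K$ has $y\succ x$, and $\Min(\succsim,K)$ for the set of $x\in K$ such that no $y\in K$ has $x\succ y$. A \textit{best} element of a set is one that is weakly preferred to all its elements. \textit{Worst} elements are defined symmetrically.

Let $\mathcal{K}_X$ denote the nonempty compact subsets of $X$, and $\mathcal{P}$ the preferences that are closed in $X\times X$. Products carry the maximum metric. Convergence in $\mathcal{K}_X$ and in $\mathcal{P}$ refers to the Hausdorff distance
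\[
d^H(A,B)=\sup_{z\in A\cup B}\max\{d(z,A),d(z,B)\}.
\]
Given nonempty collections $\mathcal{A}_n$ of points or of compact sets, $\LS\mathcal{A}_n$ is the set of all limits, in $X$ or in $\mathcal{K}_X$, of sequences $a_k\in\mathcal{A}_{n_k}$ with $n_1<n_2<\cdots$.

\section{The Maximum Theorem}
\label{section:MT}

The following is Theorem~2 of \citet{GR2021}, with its hypotheses and conclusion unchanged.

\begin{theorem}
\label{th:main}
Suppose that
\begin{enumerate}
\item $(\succsim_n,K_n,x_n)\to(\succsim,K,x)$ in $\mathcal{P}\times\mathcal{K}_X\times X$;
\item $x_n\in\Max(\succsim_n,K_n)$ for all $n$;
\item $\LS\Dom(\succsim_n,K_n)\subseteq\Dom(\succsim,K)$.
\end{enumerate}
Then $x\in\Max(\succsim,K)$.
\end{theorem}

To prove it, we take maximal domains $D_n$ containing $x_n$ and consider, along a suitable subsequence, the set
\[
D=\{z\in K \mid d(z,D_n)\to 0\}.
\]
It is visible from this formula that $x$ is a best element of $D$. One inequality shows that $D$ is a Hausdorff limit of the $D_n$, and hence a maximal domain. An alternative weakly preferred to $x$ is comparable with all of $D$. It therefore belongs to $D$ and cannot be strictly better than $x$.

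The only step with any content is the construction of the limit. Some such step is to be expected in every proof, because Theorem~\ref{th:main} contains the Blaschke selection theorem as a special case.

\begin{example}
\label{ex:selection}
Let $A_n$ be nonempty closed subsets of a compact metric space $Y$. Passing to a subsequence, choose $a_n\in A_n$ with $a_n\to a$. Form $Y^*$ by adding an isolated point $*$ to $Y$, and let $u$ be the indicator function of $\{*\}$. On $X=Y^*\times[0,1]$, put $(y,s)\succsim(y',t)$ if $s=t$ and $u(y)\ge u(y')$. Let
\[
K=Y^*\times\{0\},\qquad K_n=K\cup\left(A_n\times\{1/n\}\right).
\]
The point $(a_n,1/n)$ is maximal in $K_n$, but $(a,0)$ is not maximal in $K$. By Theorem~\ref{th:main}, condition (3) fails. Since $\Dom(\succsim,K_n)=\{K,A_n\times\{1/n\}\}$ and $\Dom(\succsim,K)=\{K\}$, a subsequence of the $A_n$ must converge.
\end{example}

\section{A Characterization}
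\label{section:char}

A set $K$ is $\succsim$\textit{-dense} if, whenever $a,b\in K$ and $a\succ b$, some $c\in K$ has $a\succ c\succ b$. For dense feasible sets, condition (3) becomes necessary for the preservation of maximal and minimal elements once it is read up to indifference.

\begin{definition}
A domain $D\subseteq K$ is \textit{essentially maximal} if each $y\in K$ that is comparable with all elements of $D$ is indifferent to one of them. The collection of such domains is $\widetilde{\Dom}(\succsim,K)$.
\end{definition}

\begin{theorem}
\label{th:char}
Let $(\succsim_n,K_n)\to(\succsim,K)$ in $\mathcal{P}\times\mathcal{K}_X$, where each $K_n$ is $\succsim_n$-dense. Then (a) and (b) are equivalent:
\begin{enumerate}
\item[(a)] $\LS\Dom(\succsim_n,K_n)\subseteq\widetilde{\Dom}(\succsim,K)$.
\item[(b)] $\LS\Max(\succsim_n,K_n)\subseteq\Max(\succsim,K)$ and\\ $\LS\Min(\succsim_n,K_n)\subseteq\Min(\succsim,K)$.
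\end{enumerate}
\end{theorem}

If $\succsim$ is antisymmetric, indifference is equality and $\widetilde{\Dom}(\succsim,K)=\Dom(\succsim,K)$. This gives the following.

\begin{corollary}
\label{cor:order}
In the setting of Theorem~\ref{th:char}, suppose that $\succsim$ is a partial order. Then (b) holds if and only if condition (3) of Theorem~\ref{th:main} holds.
\end{corollary}

Corollary~\ref{cor:order} is the equivalence in Theorem~3 of \citet{GR2021}, without their requirement that the indifference classes of $\succsim_n$ in $K_n$ be connected. They ask in their final section whether the hypotheses can be weakened, and this answers the question affirmatively.

Their Theorem~3 also asserts that the limit set $K$ is $\succsim$-dense. We do not prove this assertion, because Example~\ref{ex:two} refutes it. There the preference is a fixed closed partial order, its indifference classes are singletons, and each $K_n$ is vacuously dense. Yet nothing in $K$ lies strictly between $(1,0)$ and $(0,0)$.\footnote{The proof of their Lemma~6 uses the order interval between points approximating a pair $x\succ y$. These points need not be comparable, so the interval can be empty.}

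Density of the sets $K_n$, on the other hand, cannot be omitted.

\begin{example}
Under the vector order, let $K_n=\{(0,0),(1,1),(2,1-1/n),(3,3)\}$. At every stage and in the limit, $(3,3)$ is the only maximal element and $(0,0)$ the only minimal one, so (b) holds. The set $\{(0,0),(1,1),(3,3)\}$ is a maximal domain at every stage, but $(2,1)$ can be added to it in the limit. Thus (a) fails.
\end{example}

\section{Related literature}
\label{section:literature}

\citet{Walker1979} extends Berge's theorem to strict preferences with an open graph. For closed weak preferences, the closest work is \citet{GR2021}. Theorem~\ref{th:main} is theirs, as is the plan of following a maximal domain through $x_n$ to its limit, and we know of no proof other than theirs. The compactness of maximal domains and the link between their best elements and maximal alternatives come from \citet{Gorno2018}. We verify the few instances that we need.

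Our proof differs in how the limit is obtained and used. Gorno and Rivello approximate each $D_n$ by a nearest compact subset of $K$ and invoke the selection theorem for subsets of $K$, which goes back to \citet{Blaschke1916}. They then argue by contradiction inside the resulting limit and appeal to \citet{Gorno2018}. We work directly with the functions $d(\cdot,D_n)$, so that both the approximation and the appeal to the selection theorem disappear. Treating sets through their distance functions is a classical device, also for proving selection theorems; see \citet{Wijsman1966} and \citet{Beer1993}.

The original proof of the converse shows that the $D_n$ are connected, that connectedness and density pass to the limit, and that a characterization in \citet{GR2026} then applies. Limits of connected chains play a similar role in \citet{SW1996}. We retain one idea from that route: a jump in a maximal domain contradicts density. It appears in the proof of Theorem~2 of \citet{GR2026} and is familiar from the theory of ordered spaces \citep[see][]{Ward1954}. We apply it only to the cut determined by one alternative of the limit problem, which makes connectedness irrelevant.

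\section{Discussion}
\label{section:discussion}

The proofs use the convergence of preferences only through one property: weak comparisons survive passage to the limit along subsequences. Both theorems therefore hold for any notion of convergence with this property. An example is the case in which $\succsim_n$ and $\succsim$ are represented by $u(\cdot,\theta_n)$ and $u(\cdot,\theta)$, with $u$ jointly continuous and $\theta_n\to\theta$, as in Berge's setting.

Two matters are left aside. We have not revisited Theorem~1 of \citet{GR2021}, a separate result for a fixed preference and convex sets whose proof is already short. Nor have we considered spaces of alternatives that are not metrizable.

\appendix

\section{Proofs}
\label{section:proofs}

We use two immediate consequences of the definitions. First, a domain $D\subseteq K$ is maximal if and only if
\begin{equation}
D=\{y\in K \mid y \text{ is comparable with every } z\in D\}. \tag{M}\label{eq:M}
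\end{equation}
For $(\succsim,K)\in\mathcal{P}\times\mathcal{K}_X$, the right side is an intersection of closed subsets of $K$, so maximal domains are compact. Second, if $\succsim_n\,\to\,\succsim$ in $\mathcal{P}$, then along any subsequence
\begin{equation}
v_n\succsim_n w_n,\quad v_n\to v,\quad w_n\to w \quad\Longrightarrow\quad v\succsim w, \tag{L}\label{eq:L}
\end{equation}
because $(v_n,w_n)$ is within $d^H(\succsim_n,\succsim)$ of the closed set $\succsim$. Subsequences are not relabeled.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Zorn's lemma, $x_n$ lies in some $D_n\in\Dom(\succsim_n,K_n)$. The functions $d(\cdot,D_n)$ are $1$-Lipschitz and are bounded by $d(\cdot,x_n)$. Diagonalizing over a countable dense subset of $K$, we may thus assume that they converge pointwise on $K$ to a $1$-Lipschitz function $f$. Let
\[
D:=\{z\in K\mid f(z)=0\}.
\]
This set is compact. It contains $x$, since $d(x_n,K)\to0$ and $d(x,D_n)\le d(x,x_n)\to0$.

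Choose $z_n\in D\cup D_n$ attaining the supremum that defines $d^H(D_n,D)$. Since $d(z_n,K)\le d^H(K_n,K)\to0$, we may assume that $z_n\to z^*\in K$. Then $z^*\in D$: either infinitely many $z_n$ lie in the closed set $D$, or eventually $z_n\in D_n$ and so $f(z^*)=0$. Hence
\[
d^H(D_n,D)=\max\{d(z_n,D),d(z_n,D_n)\}\le d(z_n,z^*)+d(z^*,D_n)\to0 .
\]
By condition (3), $D\in\Dom(\succsim,K)$.

Each $z\in D$ is a limit of points $w_n\in D_n$. As $x_n$ is maximal and comparable with $w_n$, we have $x_n\succsim_n w_n$, and \eqref{eq:L} gives $x\succsim z$. Thus $x$ is a best element of $D$. If $y\in K$ and $y\succsim x$, then $y$ is comparable with all of $D$. By \eqref{eq:M}, $y\in D$, and therefore $x\succsim y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
(a) $\Rightarrow$ (b). Let $x\in\LS\Max(\succsim_n,K_n)$. Without using condition (3), the preceding proof produces a set $D\in\LS\Dom(\succsim_n,K_n)$ of which $x$ is a best element. If $y\in K$ and $y\succsim x$, then $y$ is comparable with all of $D$. By (a), $y\sim z$ for some $z\in D$, so $x\succsim y$. Reversing all preferences leaves (a) unchanged and gives the statement for minimal elements.

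(b) $\Rightarrow$ (a). Suppose that $D_n\in\Dom(\succsim_n,K_n)$ and $\varepsilon_n:=d^H(D_n,D)\to0$ along a subsequence, where $D\in\mathcal{K}_X$. Then $D\subseteq K$, and $D$ is a domain by \eqref{eq:L}: any two of its points are limits of points of $D_n$, which are ranked in the same direction infinitely often. Fix $y\in K$ comparable with all of $D$. The compact sets
\[
A:=\{z\in D\mid z\succsim y\},\qquad B:=\{z\in D\mid y\succsim z\}
\]
cover $D$, and we must show that they intersect.

Every nonempty compact domain has a best and a worst element, since its upper contour sets, and likewise its lower ones, are nested, compact and nonempty. By \eqref{eq:M}, a best element of $D_n$ is maximal in $K_n$. These best elements accumulate at some $t\in D$, which is maximal in $K$ by (b). Being comparable with $y$, the point $t$ lies in $A$. So $A\ne\emptyset$, and symmetrically $B\neq\emptyset$. It follows that
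\[
A_n:=\{z\in D_n\mid d(z,A)\le\varepsilon_n\},\qquad B_n:=\{z\in D_n\mid d(z,B)\le\varepsilon_n\}
\]
are nonempty compact sets that cover $D_n$.

Let $a_n$ be a worst element of $A_n$ and $b_n$ a best element of $B_n$. If $a_n\succ_n b_n$, density gives $c\in K_n$ with $a_n\succ_n c\succ_n b_n$. Such a $c$ is strictly below all of $A_n$ and strictly above all of $B_n$. It is then comparable with all of $D_n$ without belonging to $D_n$, contrary to \eqref{eq:M}. Hence $b_n\succsim_n a_n$. Along a further subsequence, $a_n\to a\in A$ and $b_n\to b\in B$, and \eqref{eq:L} yields
\[
y\succsim b\succsim a\succsim y .
\]
Thus $y$ is indifferent to $a\in D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Beer(1993)]{Beer1993}
G.~Beer. \textit{Topologies on Closed and Closed Convex Sets}. Kluwer, 1993.

\bibitem[Berge(1963)]{Berge1963}
C.~Berge. \textit{Topological Spaces}. Oliver and Boyd, 1963.

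\bibitem[Blaschke(1916)]{Blaschke1916}
W.~Blaschke. \textit{Kreis und Kugel}. Veit, 1916.

\bibitem[Gorno(2018)]{Gorno2018}
L.~Gorno. The structure of incomplete preferences. \textit{Economic Theory}, 66:159--185, 2018.

\bibitem[Gorno and Rivello(2021)]{GR2021}
L.~Gorno and A.~T. Rivello. A maximum theorem for incomplete preferences. arXiv:2007.09781, first posted July 2020, version of November 2021.

\bibitem[Gorno and Rivello(2023)]{GR2023}
L.~Gorno and A.~T. Rivello. A maximum theorem for incomplete preferences. \textit{Journal of Mathematical Economics}, 106:102822, 2023.

\bibitem[Gorno and Rivello(2026)]{GR2026}
L.~Gorno and A.~T. Rivello. Connected incomplete preferences. arXiv:2008.04401, first posted August 2020, version of April 2026.

\bibitem[Sorkin and Woolgar(1996)]{SW1996}
R.~D. Sorkin and E.~Woolgar. A causal order for spacetimes with $C^0$ Lorentzian metrics: proof of compactness of the space of causal curves. \textit{Classical and Quantum Gravity}, 13:1971--1994, 1996.

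\bibitem[Walker(1979)]{Walker1979}
M.~Walker. A generalization of the maximum theorem. \textit{International Economic Review}, 20:267--272, 1979.

\bibitem[Ward(1954)]{Ward1954}
L.~E. Ward, Jr. Partially ordered topological spaces. \textit{Proceedings of the American Mathematical Society}, 5:144--161, 1954.

\bibitem[Wijsman(1966)]{Wijsman1966}
R.~A. Wijsman. Convergence of sequences of convex sets, cones and functions. II. \textit{Transactions of the American Mathematical Society}, 123:32--45, 1966.

\end{thebibliography}

\end{document}
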